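\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Proof of magnetization-driven polaron delocalization in a
two-band model of La$_{1-x}A_x$MnO$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Mn-O Debye-Waller parameter $\sigma^2$ is calculated for a
three-dimensional model of small polarons and band electrons, with
quantum spins and no mean-field approximation. The result is exact, at
any doping, in the limit where the band bottom lies just below the
polaron level. Polarons are proved to delocalize only in proportion to
the magnetically saturated volume. When double exchange is the only
magnetic interaction, the drop in $\sigma^2$ is linear in the
magnetization, with a calculated slope and an explicit bound on
deviations at all temperatures and fields. When the polaronic phase is
itself magnetized, the relation has a break, which does not require
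dimers.
\end{abstract}

\maketitle

Double exchange \cite{Zener} links ferromagnetism to conduction in
La$_{1-x}A_x$MnO$_3$, but the size of the magnetoresistance calls for a
strong coupling to the lattice as well \cite{Millis95}. In the usual
picture the carriers are trapped as small polarons above $T_c$ and are
released as the magnetization $M$ grows. A theory of this process should
say how many polarons a given $M$ releases. It should also say whether
it matters that $M$ was produced by cooling or by an applied field.

Much of the evidence comes from x-ray-absorption fine structure (XAFS).
Booth {\it et al.}\ \cite{Booth96} found a step of about 0.0022~\AA$^2$
in the Mn-O variance $\sigma^2$ near $T_c$. From its resemblance to
$M(T)$ they inferred that magnetization delocalizes polarons. Later data
were fit by an exponential in $M$ \cite{Booth98}. Downward
{\it et al.}\ \cite{Downward} showed that the distortion removed,
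$\Delta\sigma^2$, is nearly the same function of $M$ in zero field and
in fields up to 11~T. Their curve is a broken line, shallow at first and
steep beyond a relative magnetization of twice the hole concentration.
They attributed the break to Mn dimers.

Calculations of the effect have used mean-field methods
\cite{Millis96,Roder} or simulations of classical spins on small
clusters \cite{Verges,Sen}. The closest to the present work are the
two-fluid theories. Jaime {\it et al.}\ \cite{Jaime} postulated a Landau
functional in which band electrons appear above a threshold in $M$.
Ramakrishnan {\it et al.}\ \cite{Rama} introduced a microscopic
Hamiltonian for polarons and band electrons and treated it by dynamical
mean-field theory with classical spins. Sboychakov {\it et al.}\
\cite{Sboychakov} found phase separation in a model of this kind by a
decoupling approximation. The idea that dilute carriers magnetize a
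region at the cost of its spin entropy is older
\cite{Krivoglaz,Kagan}. On the rigorous side, Freericks, Lieb and
Ueltschi \cite{FLU} proved that light and heavy particles segregate in
the Falicov-Kimball model, which has no spins. We know of no controlled
derivation of a relation between $\sigma^2$ and $M$.

Here we give one, for the Hamiltonian of Ref.~\cite{Rama} with quantum
spins, in the limit of a shallow Fermi sea. The general relation is
Eq.~(\ref{law}), and its explicit form for pure double exchange is
Eq.~(\ref{collapse}). The main new step is the operator inequality
(\ref{key}), which limits the energy that band electrons can gain by the
volume in which the spins are saturated. This turns the inference of
Ref.~\cite{Booth96} into a quantitative theorem. It is a theorem about a
model, and its bearing on real samples is discussed at the end.

The Mn sites form a periodic cubic lattice of $V=L^3$ sites, with
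$\rho=1-x$ electrons per site, $0<x<1$. Site $i$ holds $n_i=0$ or 1
polarons and has a spin $\bm S_i$ of length $S_i=(3+n_i)/2$. Its six
Mn-O bonds are quantum oscillators with potential energy
$\frac12K\sum_{a}(r_{ia}-d_an_i)^2$. Here $d_a$ is the Jahn-Teller
pattern, $\sum_ad_a=0$. Band electrons $c_{is}$ carry no distortion.
The numbers of polarons and band electrons are $N_p$ and $N_c$. Energies
are measured from the relaxed polaron level, and the band bottom lies at
$-\delta<0$. The electronic Hamiltonian is
\begin{align}
H&=H_c-\delta N_c+H_1-h{\cal M},\\
H_c&=t\sum_{\langle ij\rangle,s}(c_{is}-c_{js})^\dagger(c_{is}-c_{js})
 +\sum_{i,s,s'}c^\dagger_{is}(v_i)_{ss'}c_{is'},\\
v_i&=\tfrac12J(S_i-\bm S_i\cdot\bm\tau)+Un_i\ \ge\ 0 .
\end{align}
Here $t>0$, $\bm\tau$ are the Pauli matrices, $h$ is the Zeeman energy,
${\cal M}$ is the $z$ component of the total spin, and
$M=\langle{\cal M}\rangle/V$. We allow any Hund coupling $0<J\le\infty$
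and any repulsion $0\le U\le\infty$.

The term $H_1$ is an arbitrary translation-invariant sum of finite-range
interactions of order $k_BT$, each conserving the electron number and
invariant under spin rotations. It may contain superexchange, the
virtual double exchange of Ref.~\cite{Rama}, polaron interactions,
polaron hopping and polaron-band hybridization. As in Ref.~\cite{Rama},
a polaron carries its distortion rigidly, so the oscillators
$r_{ia}-d_an_i$ decouple from $H$. The variance of the Mn-O bond length
is then $\sigma^2=\sigma_0^2(T)+\sigma_p^2\langle N_p\rangle/V$, where
$\sigma_0^2$ is the Einstein term and $\sigma_p^2=\frac16\sum_ad_a^2$.
The distortion removed, defined as in Ref.~\cite{Downward}, is
\begin{equation}
\Delta\sigma^2\equiv\sigma_0^2(T)+\rho\sigma_p^2-\sigma^2
=\sigma_p^2\langle N_c\rangle/V .
\end{equation}

The band dispersion is $\epsilon_k=2t\sum_{\alpha=1}^3(1-\cos k_\alpha)$.
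For small $\delta$, a fully polarized band filled to the polaron level
has density and pressure
\begin{equation}
n^*=\frac{1}{6\pi^2}\Big(\frac{\delta}{t}\Big)^{3/2},\qquad
P=\tfrac25n^*\delta .
\label{nP}
\end{equation}
The transition will occur at $k_BT\sim P$. We therefore take
$L\to\infty$ and then $\delta\to0$ with
\[
w=\beta P>0,\qquad \xi=\beta h>0,\qquad \beta H_1
\]
held fixed, together with $t$, $J$, $U$ and $x$. Zero field means
$\xi\to0$ afterwards. Let
$q=\lim_LV^{-1}\ln{\rm Tr}\,e^{-\beta H+\nu(N_p+N_c)}$. In averages,
$\nu$ is chosen to give the mean density $\rho$.

Two reference systems without band electrons enter the result. Let
$H_1^0$ be $H_1$ projected onto $N_c=0$, regarded as an operator on the
polarons and spins, and put
\[
G=\beta H_1^0-\xi\sum_iS_i^z-\nu N_p .
\]
Let $q_I(\nu,\xi)=\lim_LV^{-1}\ln{\rm Tr}\,e^{-G}$, with the trace over
all polaron and spin states. This describes the polaronic insulator.
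Define $q_F$ in the same way, with the trace restricted to states in
which every spin is fully up and, if $U>0$, there are no polarons. All
these volume limits exist and are independent of boundary conditions, as
for any bounded finite-range interaction \cite{Ruelle}. Write
$(\rho_I,M_I)$ and $(\rho_F,M_F)$ for the gradients of $q_I$ and $q_F$
in $(\nu,\xi)$, or for suitable subgradients where there is a corner.

We will prove that
\begin{equation}
\lim_{\delta\to0}q=\max(q_I,\ q_F+w),
\label{pressure}
\end{equation}
and that all limiting values of $\nu$, $M$ and
$\phi\equiv\Delta\sigma^2/(\sigma_p^2n^*)$ obey
\begin{equation}
\rho=(1-\phi)\rho_I+\phi\rho_F,\qquad
M=(1-\phi)M_I+\phi M_F .
\label{lever}
\end{equation}
Here $\phi=0$ if $q_I>q_F+w$, $\phi=1$ if $q_I<q_F+w$, and
$0\le\phi\le1$ otherwise. Whenever $M_F\ne M_I$, it follows that
\begin{equation}
\frac{\Delta\sigma^2}{\sigma_p^2\,n^*}=\frac{M-M_I}{M_F-M_I}.
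\label{law}
\end{equation}

The proof begins by removing the small terms that involve band
electrons. Fix $0<\eta<1$. Let $X$ be one local term of
$\beta(H_1-H_1^0)$, and let $Q$ project onto the states with no band
electron in its support. Since $QXQ=0$, any normalized $\psi$ satisfies
\[
|\langle X\rangle|\le2\|X\|\,\|(1-Q)\psi\|
\le\|X\|\big(\eta+\langle1-Q\rangle/\eta\big).
\]
The operator $1-Q$ is at most the number of band electrons in the
support. We sum over $X$ and add the chemical-potential and Zeeman terms
of the band electrons to get
\begin{equation}
\beta H-\nu(N_p+N_c)=\beta(H_c-\delta N_c)+G+Y,\qquad
\pm Y\le C\eta V+C_\eta N_c .
\label{reduce}
\end{equation}
The constants do not depend on $L$ or $\delta$, and $C$ does not depend
on $\eta$. We will use repeatedly that ${\rm Tr}\,e^{-O}$ decreases when
the operator $O$ increases.

For the lower bound on $q$, replace $Y$ by its upper bound and keep only
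part of the trace. The states with $N_c=0$ give $q\ge q_I-C\eta$.
Alternatively, take the states that define $q_F$ and add an up-spin band
electron in each level with $\epsilon_k<\delta$. The on-site term of
$H_c$ annihilates these states. As $\delta\to0$, the band electrons
contribute $w$ to $q$ and their density vanishes. Hence
$\liminf q\ge q_F+w-C\eta$. Letting $\eta\to0$ proves one half of
Eq.~(\ref{pressure}).

The upper bound must exclude every other state, including partly
polarized metals, spin textures and magnetic polarons. We may take $J$
and $U$ finite, because making either infinite only restricts the
Hilbert space and lowers the trace. Divide the lattice into cubes $B$ of
side $\ell$, with $L$ a multiple of $\ell$. Put
$\bm S_B=\sum_{i\in B}\bm S_i$ and $S_B=\sum_{i\in B}S_i$. Let $\Pi_B$
project onto the states of the cube that have the maximal total spin
$S_B$ and, if $U>0$, contain no polarons. We call such a cube saturated.
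Its spin may point in any direction. On the product of the localized
states with one spin-$\frac12$ index, define
\begin{equation}
R_B=\Pi_B\,\frac{S_B+1+\bm S_B\cdot\bm\tau}{2S_B+1}.
\end{equation}
This is the projector onto a saturated cube with combined spin
$S_B+\frac12$. Since $S_B\ge3\ell^3/2$,
\begin{equation}
\sum_s(R_B)_{ss}=\frac{2S_B+2}{2S_B+1}\,\Pi_B\le\kappa\Pi_B,\qquad
\kappa=1+\frac1{3\ell^3+1}.
\label{trace}
\end{equation}

We first show that a slow band electron lies almost entirely in the
range of $R_B$. If $U=0$, put $u_i=S_i-\bm S_i\cdot\bm\tau$ and
$\gamma=J/2$. If $U>0$, add $n_i$ to $u_i$ and put $\gamma=\min(J/2,U)$.
In both cases $0\le u_i\le6$ and $v_i\ge\gamma u_i$. On a multiplet of
the cube with spin $S'\le S_B$, the eigenvalues of
$\bm S_B\cdot\bm\tau$ are among $S'$ and $-S'-1$. Thus
$\sum_{j\in B}u_j$ has nonnegative integer eigenvalues, and its kernel
is the range of $R_B$. It follows that $1-R_B\le\sum_{j\in B}u_j$.

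For an arbitrary many-body state $\psi$, define
$\chi_i=\sum_s(c_{is}\psi)\otimes|s\rangle$. Then
\[
\langle H_c\rangle=t\sum_{\langle ij\rangle}\|\chi_i-\chi_j\|^2
+\sum_i\langle\chi_i|v_i|\chi_i\rangle .
\]
For $i\in B$, writing $\chi_i=\chi_j+(\chi_i-\chi_j)$ gives
\[
\|(1-R_B)\chi_i\|^2\le\sum_{j\in B}\langle\chi_i|u_j|\chi_i\rangle
\le\sum_{j\in B}\Big[2\langle\chi_j|u_j|\chi_j\rangle
+12\|\chi_i-\chi_j\|^2\Big].
\]
The Laplacian of a cube with free boundaries has the gap
$4\sin^2(\pi/2\ell)\ge4/\ell^2$. The sum of $\|\chi_i-\chi_j\|^2$ over
all $i,j\in B$ is therefore at most $\ell^5/2$ times the sum over the
bonds of $B$. Summing over $i$ and $B$, we find
\begin{equation}
\sum_B\sum_{i\in B}\|(1-R_B)\chi_i\|^2\le\Gamma\langle H_c\rangle,
\qquad \Gamma=\frac{2\ell^3}{\gamma}+\frac{6\ell^5}{t}.
\label{leak}
\end{equation}

Next we apply the exclusion principle to the part $R_B\chi_i$. For a
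fixed wave vector $k$, let
\[
f_{Bs}=\ell^{-3/2}\sum_{j\in B}e^{-ik\cdot j}c_{js},\quad
D_{Bs}=\sum_{s'}(R_B)_{ss'}f_{Bs'},\quad
D_{ks}=\Big(\frac{\ell^3}{V}\Big)^{1/2}\sum_BD_{Bs}.
\]
The $f_{Bs}$ are canonical fermion operators, and they commute with the
entries of $R_B$. Dropping the label $B$ and using $R^2=R$, we have
\[
\sum_s\{D_s,D_s^\dagger\}=\sum_sR_{ss}
+\sum_{a,b}f_a^\dagger\Big[R_{ab}-\sum_sR_{sb}R_{as}\Big]f_b .
\]
The $2\times2$ operator matrix in brackets has norm at most 5, because
$\|R\|\le1$ and each entry of its second term has norm at most 2. Also,
$\sum_af_a^\dagger f_a$ is at most the number of band electrons in $B$.
For different cubes, $D_{Bs}$ and $D^\dagger_{B's}$ anticommute.
Together with Eq.~(\ref{trace}), this gives
\begin{equation}
\sum_sD_{ks}^\dagger D_{ks}\le\sum_s\{D_{ks},D_{ks}^\dagger\}
\le\frac{\ell^3}{V}\Big(\kappa\sum_B\Pi_B+5N_c\Big).
\label{pauli}
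\end{equation}
Up to small corrections, the occupation of each $k$, summed over both
spin directions, cannot exceed the saturated volume fraction. For
spinless particles in a fixed domain this is the argument of Li and Yau
\cite{LiYau}, used on the lattice in Ref.~\cite{FLU}. Here the domain
and the local spin axis are quantum operators.

Let $n(k)=\sum_s\langle c_{ks}^\dagger c_{ks}\rangle$, which is the
squared norm of the Fourier transform of $\chi_i$. Splitting $\chi_i$
into $R_B\chi_i$ and $(1-R_B)\chi_i$ gives
\[
n(k)\le(1+\eta)\sum_s\langle D_{ks}^\dagger D_{ks}\rangle
+(1+\eta^{-1})\,e_k ,
\]
where $e_k\ge0$ and, by Parseval's identity and Eq.~(\ref{leak}),
$\sum_ke_k\le\Gamma\langle H_c\rangle$. Put
$\omega_k=\max[0,(1+3\eta)\delta-(1-\eta)\epsilon_k]$ and
$P'=V^{-1}\sum_k\omega_k$. Since
$\langle H_c\rangle\ge\sum_k\epsilon_kn(k)$,
\begin{align*}
(1-\eta)\langle H_c\rangle-(1+3\eta)\delta\langle N_c\rangle
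&\ge-\sum_k\omega_kn(k)\\
&\ge-(1+\eta)P'\ell^3\Big\langle\kappa\sum_B\Pi_B+5N_c\Big\rangle\\
&\quad-(1+\eta^{-1})(1+3\eta)\,\delta\,\Gamma\langle H_c\rangle .
\end{align*}
In our limit $P'/P\to(1+3\eta)^{5/2}(1-\eta)^{-3/2}$ and
$P/\delta\to0$. At fixed $\ell$ and $\eta$, for small $\delta$ and large
$L$, we therefore have
\[
(1+\eta^{-1})(1+3\eta)\delta\Gamma\le\eta,\qquad
5(1+\eta)\ell^3P'\le\eta\delta .
\]
Both error terms can then be absorbed on the left. As $\psi$ was
arbitrary, we obtain the operator inequality
\begin{equation}
H_c-(1+2\eta)\,\delta N_c\ \ge\ -P''\ell^3\sum_B\Pi_B,\qquad
P''=(1+\eta)\kappa P' .
\label{key}
\end{equation}

This inequality separates the band electrons from the spins. Since
$\beta\delta\to\infty$, we may assume $C_\eta\le\eta\beta\delta$. Let
$G_B$ contain the terms of $G$ that lie inside $B$. The terms connecting
different cubes have total norm at most $C'V/\ell$.
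Equations~(\ref{reduce}) and (\ref{key}) give
\[
\beta H-\nu(N_p+N_c)\ge\eta\beta\delta N_c
+\sum_B\big(G_B-\beta P''\ell^3\Pi_B\big)-(C\eta+C'/\ell)V .
\]
The trace for the right side factorizes. Let $Z_I$ and $Z_F$ be the
partition functions of the two reference systems on one cube. The
projector $\Pi_B$ commutes with $G_B$. Its range consists of multiplets
with at most $4\ell^3+1$ members. In each multiplet the fully up member
has the largest weight, and the weights of these members add up to
$Z_F$. Hence
\[
q\le2\ln(1+e^{-\eta\beta\delta})
+\ell^{-3}\ln\!\Big[Z_I+(4\ell^3+1)\,e^{\beta P''\ell^3}Z_F\Big]
+C\eta+C'/\ell .
\]
Now let $\delta\to0$, then $\ell\to\infty$, and then $\eta\to0$. The
first term vanishes and $\beta P''\to w$, so the right side tends to
$\max(q_I,q_F+w)$. This completes the proof of Eq.~(\ref{pressure}).

Equation~(\ref{lever}) follows by a standard convexity argument. Replace
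$\delta$ by $\lambda\delta$ at fixed $\beta$. The finite-volume $q$ is
jointly convex in $(\nu,\xi,\lambda)$. Its gradient at $\lambda=1$ is
$(\rho,M,\frac52w\phi)$, because $\beta\delta n^*=\frac52w$. By
Eq.~(\ref{pressure}) its limit is $\max(q_I,q_F+\lambda^{5/2}w)$, and by
convexity the convergence is locally uniform. The value of $\nu$ that
fixes the density minimizes $q-\nu\rho$. It stays bounded, since
$q_I\ge\max(0,\nu)-{\rm const}$ and $0<\rho<1$. The gradients are then
bounded too, and the tangent-plane inequality passes to the limit. Every
limit point of the gradient is thus a subgradient of the limiting
function. A subgradient of the maximum of two finite convex functions is
a convex combination of subgradients of those that attain the maximum.
Here these are $(\rho_I,M_I,0)$ and $(\rho_F,M_F,\frac52w)$. The third
component shows that the weight of the latter is $\phi$, and the first
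two give Eq.~(\ref{lever}).

For $H_1=0$, double exchange is the only magnetic interaction and
everything can be evaluated. With $z=e^{\nu+\xi/2}$,
$y_0=\sum_{j=0}^3e^{-j\xi}$ and $y_1=\sum_{j=0}^4e^{-j\xi}$,
\[
q_I=\tfrac32\xi+\ln(y_0+zy_1),\qquad
q_F=\begin{cases}\frac32\xi,&U>0,\\
\frac32\xi+\ln(1+z),&U=0.\end{cases}
\]
The insulator is a paramagnet of spins $\frac32$ and 2. A free spin $S$
has a moment of at most $S(S+1)\xi/3$, so $0\le M_I\le2\xi$.

If $U>0$, the metal expels the polarons, so $\rho_F=0$ and
$M_F=\frac32$. Coexistence requires $y_0+zy_1=e^w$, which gives
$1-\rho_I=y_0e^{-w}$. Thus $\phi=0$ when $y_0e^{-w}\ge x$, and otherwise
\begin{equation}
\Delta\sigma^2=\sigma_p^2n^*\,
\frac{x-y_0e^{-P/k_BT}}{1-y_0e^{-P/k_BT}} .
\end{equation}
In both cases $\frac32\phi-M=-(1-\phi)M_I$. In zero field, $M$ and
$\Delta\sigma^2$ appear together at $k_BT_c=P/\ln(4/x)$. They remain
proportional down to $T=0$, where $\phi=x$.

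If $U=0$, polarons remain in the metal. Coexistence gives
$\rho_F=(e^w-y_0)/(y_1-y_0)$ and $\rho_I=y_1e^{-w}\rho_F$. In zero field
$\phi$ rises from 0 to 1, and $M$ from 0 to its saturation value
$M_0=2-x/2$, in the interval
\begin{equation}
\ln\frac{20}{4+x}\le\frac{P}{k_BT}\le\ln(5-x).
\end{equation}
This is a sharp step in $\sigma^2$. In any field $M_F=(3+\rho_F)/2$, and
Eq.~(\ref{lever}) gives
\[
\phi M_0-M=\tfrac12\phi(1-\phi)(\rho_I-\rho_F)-(1-\phi)M_I .
\]
The odds $\rho_I/(1-\rho_I)$ and $\rho_F/(1-\rho_F)$ have the ratio
$y_1/y_0$, which lies between 1 and $\frac54$. Hence
$0\le\rho_I-\rho_F\le\frac14\ln\frac54$, and the first term on the right
lies between 0 and 0.007.

The two cases can be combined. Put $M^*=\frac32$ for $U>0$ and
$M^*=M_0$ for $U=0$. Since $M^*\ge\frac32$, the limiting values satisfy
\begin{equation}
-\frac43\,\frac{h}{k_BT}\ \le\
\frac{\Delta\sigma^2}{\sigma_p^2n^*}-\frac{M}{M^*}\ \le\ 0.005
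\label{collapse}
\end{equation}
for every doping, temperature and field. Points taken at different
temperatures and fields therefore fall on one straight line, within a
known tolerance. At 9~T and 240~K the lower limit is $-0.07$. The slope
$\sigma_p^2n^*/M^*$ does not depend on $J$, or on the size of a nonzero
$U$.

These results confirm, within the model, the proposal of
Ref.~\cite{Booth96} that the temperature dependence of $\sigma^2$ is
almost wholly magnetic. The phonon term $\sigma_0^2$ grows by at most
$k_BT_c/K$ between 0 and $T_c$. The magnetic step exceeds this by a
factor of order $E_p/\delta$, where $E_p=3K\sigma_p^2$ is the polaron
binding energy. The results also explain how the law can be linear when
$\sigma^2$ is even under time reversal. A homogeneous state analytic in
$M$ would have no term below $M^2$. Here $M$ and $\Delta\sigma^2$ both
measure the same saturated volume.

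The results also qualify that proposal, because a finite magnetization
is not sufficient to release the polarons. As long as $q_I-q_F>w$,
$\phi$ vanishes however large $M_I$ may be. Once the metal appears,
$\Delta\sigma^2$ rises according to Eq.~(\ref{law}). A plot of
$\Delta\sigma^2$ against $M$ then has a break at the magnetization that
the insulator has reached. This gives a microscopic origin for a
threshold like that of Ref.~\cite{Jaime}. Even for $H_1=0$, cooling at
fixed $\xi$ gives such a break, and the choice of $\xi$ places it
anywhere between 0 and $M_0$. It persists in zero field if $H_1$ orders
the insulator first. A flat branch followed by a steep one is therefore
not in itself evidence for dimers. We have not derived the position of
the break reported in Ref.~\cite{Downward}, nor the small nonzero slope
below it.

For a rough comparison of magnitudes, Eq.~(\ref{nP}) gives
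$P=6.08\,t\,(n^*)^{5/3}$, so $T_c$ and $t$ determine $n^*$. The bond
lengths of LaMnO$_3$, 1.907, 1.968 and 2.178~\AA\ \cite{RC}, give
$\sigma_p^2=0.0135$~\AA$^2$. We take $H_1=0$, $t=0.2$~eV \cite{Rama},
and $T_c=236$~K for the $x=0.25$ sample of Ref.~\cite{Booth96}. The full
step is then 0.0015~\AA$^2$ for $U=0$ and 0.0005~\AA$^2$ for $U>0$,
against the measured 0.0022~\AA$^2$. These values correspond to
$\delta\approx4t$, so they are an extrapolation beyond what has been
proved. The model also leaves out quenched disorder, the sharing of
oxygen between octahedra, and the long-range Coulomb force, which is
expected to break the coexisting phases into small domains
\cite{Shenoy}.

In conclusion, the relation between Mn-O disorder and magnetization has
been derived from a three-dimensional quantum Hamiltonian, with errors
that vanish as the band bottom approaches the polaron level. The
distortion removed is $\sigma_p^2n^*$ times the fraction of saturated
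metal, for any doping, any nonzero Hund coupling, any on-site repulsion,
and any short-range, spin-isotropic interactions of order $k_BT$. A step
in $\sigma^2$ at $T_c$, its near independence of how $M$ is produced,
and the possibility of a break in $\Delta\sigma^2(M)$ all follow from
this one relation.

\end{document}
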